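# Substitutional Order and Disorder in Strongly Coupled Electronic Bilayers

Claude

*Autonomous unpublished manuscript*

**Abstract.** The two-body functions of a classical bilayer of charged particles are studied without any closure approximation. The layers are shown to be substitutionally disordered, at every coupling $\Gamma\ge1$, when $\Gamma(d/a)^2$ is small. In the strong coupling limit we prove that an order-disorder transition takes place, at a layer separation $d/a$ proportional to $\Gamma^{-1/2}$.

Two parallel layers of like charges, each of density $n=1/\pi a^2$, are described by their separation $d/a$ and the coupling $\Gamma=e^2/ak_BT$. Such bilayers occur in semiconductor double wells and in ion traps. At zero temperature, lattice sums give a sequence of staggered structures [2,3], beginning at small $d$ with a triangular lattice whose rows belong alternately to the two layers.

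Much less is established at finite temperature. Valtchinov, Kalman and Blagoev (VKB) [1] solved the hypernetted chain (HNC) equations for the intralayer and interlayer functions $g_{11}$ and $g_{12}$. They found the lattice structures reflected in the liquid. They also found a change with no counterpart in the lattice sums: the assignment of particles to layers passes from *substitutional disorder* to order, near $d/a=0.5$ for $\Gamma=80$. Later work on the classical bilayer has relied on simulation [4]. We know of no proof that this transition exists, or of how its position depends on $\Gamma$.

This Letter supplies both in the strong coupling limit, and controls the disordered liquid at all $\Gamma\ge1$. Treating the layer index as a spin is a familiar idea [5]. The spin model that emerges here, the dipolar Ising antiferromagnet on the triangular lattice, has been studied numerically by Rössler [6] and by Smerald and Mila [7], who found a stripe phase. We derive this model from the bilayer and prove that it orders.

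Lengths are measured in units of the spacing $b$ of the triangular lattice $\Lambda$ of density $2n$, so that $n=1/\sqrt3$. Put $\beta=\Gamma a/b$ and
$$K=\frac{\beta d^2}{4}=\frac14\Big(\frac{\sqrt3}{\pi}\Big)^{3/2}\Gamma\Big(\frac da\Big)^2\simeq0.1023\,\Gamma\Big(\frac da\Big)^2. \tag{1}$$
There are $N=L^2$ particles, $L$ even, on the torus $\mathbb T=\mathbb R^2/L\Lambda$. Each has a position $x_i$ and a layer label $s_i=\pm1$. The labels are summed over, so the layers exchange particles and have equal mean densities. Let $f^L$ denote the periodization of $f$, and define
$$w_h(r)=\frac1{\sqrt{r^2+h^2}},\qquad G_h(x)=\frac{2\pi}{|\mathbb T|}\Big[\sum_{k\ne0}\frac{e^{-|k|h+ik\cdot x}}{|k|}-h\Big].$$
Let $h_{ij}$ be $0$ for equal labels and $d$ otherwise. The Gibbs weight is $e^{-\beta H}$, with
$$H=\sum_{i<j}G_{h_{ij}}(x_i-x_j)=\sum_{i<j}\big[G_0-(1-s_is_j)v^L\big](x_i-x_j),\qquad v=\frac{w_0-w_d}2\le\frac{d^2}{4r^3}. \tag{2}$$
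This includes the neutralizing backgrounds and the capacitor energy. The mean densities around a tagged particle, in its own layer and in the other, are $ng_{11}$ and $ng_{12}$. The letters $c,C$ denote positive constants independent of $N$, $\Gamma$ and $d$.

We use two indicators of order:

(i) the integral $n\int|g_{12}-g_{11}|\,d^2r$;

(ii) the intralayer and interlayer coordination numbers $\rho_m,\sigma_m$, obtained by integrating $ng_{11},ng_{12}$ over a thin annulus around $r=\sqrt m$. Here $m$ runs over the nonzero squared lengths in $\Lambda$, and $z_m$ is the number of sites in that shell.

**Theorem 1.** *There is $K_0>0$ such that, for all $\Gamma\ge1$, $K\le K_0$ and $N$,*
$$n\int\big|g_{12}-g_{11}-(g_{11}+g_{12})\tanh\beta v^L\big|\,d^2r\le CK^2,\qquad cK\le n\int|g_{12}-g_{11}|\,d^2r\le CK. \tag{3}$$

**Theorem 2.** *Let $N,\Gamma\to\infty$ along any sequence on which (1) has a finite limit, again called $K$. Along a subsequence, the surroundings of a tagged particle converge in law to a rotated copy of $\Lambda$. Its labels follow a Gibbs state $\mu$, invariant under lattice translations and rotations, for the weight*
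$$\exp\Big(-K\sum_{\{x,y\}\subset\Lambda}\frac{s(x)s(y)}{|x-y|^3}\Big). \tag{4}$$
*In particular $\rho_m\to z_m(1+C_m)/2$ and $\sigma_m\to z_m(1-C_m)/2$, where $C_m$ is the average of $\langle s(0)s(x)\rangle_\mu$ over $|x|^2=m$.*

**Theorem 3.** *(a) If $K\le0.09$, the limit $\mu$ is unique and $\sum_mz_m|C_m|<\infty$. (b) There is $K_1$ such that, if $K\ge K_1$, every such limit satisfies, uniformly in $m$,*
$$C_m=1-O(e^{-cK})\quad(m\text{ even}),\qquad C_m=-\tfrac13+O(e^{-cK})\quad(m\text{ odd}).$$

Thus for small $K$ a distant shell is shared equally by the layers. For large $K$ the even shells lie almost entirely in the layer of the tagged particle, however far away they are.

We use two known results. The first is the path bound of Ginibre and Fisher [8]: in a zero-field Ising model with couplings $J$ of either sign,
$$|\langle s_is_j\rangle|\le\sum_{\text{self-avoiding paths }i\to j}\ \prod_{\text{bonds}}\tanh|J|. \tag{5}$$
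The second, needed only for Theorem 2, is the universal optimality of the triangular lattice [9]. For every periodic configuration $X$ of the same density as $\Lambda$, and every $\alpha>0$,
$$\Theta_X(\alpha)\ge\Theta_\Lambda(\alpha), \tag{6}$$
where $\Theta_X(\alpha)$ is the average over $x\in X$ of $\sum_{x'\in X\setminus\{x\}}e^{-\alpha|x-x'|^2}$.

**1. *Two-body functions and structure functions at any coupling.***

**1.1** We first bound the local density, uniformly in $\beta$. The method is a nonlocal form of isotropic averaging [10]. The probability kernel $P_t(r)=t/[2\pi(r^2+t^2)^{3/2}]$ has Fourier transform $e^{-t|k|}$, so
$$G_h-P_t*G_h=(w_h-w_{h+t})^L-2\pi t/|\mathbb T|. \tag{7}$$
Let $\psi=P_1^L$. It is comparable to $(1+|x|)^{-3}$, with $|x|$ the distance on the torus, and $P_1*\psi\le2\psi$. Put
$$D_j=\sum_{i\ne j}(w_{h_{ij}}-w_{h_{ij}+1})^L(x_i-x_j).$$
For $d\le1$,
$$D_j\ge c\sum_{i\neq j}\psi(x_i-x_j),\qquad 1+D_j\ge(|x_i-x_j|^2+h_{ij}^2)^{-1/2}\quad(i\ne j). \tag{8}$$

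**Lemma 1.** *Let $\beta\ge1/2$ and $d\le1$. Condition on all labels and on the positions of any set of particles, and call the others free. For any point $y$, put $\psi_j=\psi(x_j-y)$ and $\Psi=\sum_{j\text{ free}}\psi_j$. Then*
$$\langle\Psi^2\rangle\le C,\qquad\Big\langle\sum_{j\text{ free}}\psi_j(1+D_j)^3\Big\rangle\le C.$$

*Proof.* Let $U(x_j)$ be the potential felt by a free particle. By (7), $U-P_1*U\ge D_j-4\pi n$. Jensen's inequality gives $e^{-\beta U+\beta D_j}\le e^{4\pi n\beta}P_1*e^{-\beta U}$. Multiplying by $\psi_j$, integrating and summing, we get
$$\Big\langle\sum\psi_je^{\beta D_j}\Big\rangle\le2e^{4\pi n\beta}\langle\Psi\rangle.$$
Jensen's inequality for the power $1/2\beta\le1$ allows $\beta$ to be replaced by $1/2$ in both exponents. Hence $\langle\sum\psi_j(1+D_j)^3\rangle\le C\langle\Psi\rangle$.

The triangle inequality gives $\psi_i\psi_j\le C(\psi_i+\psi_j)\psi(x_i-x_j)$. By (8), therefore, $\Psi^2\le C\sum\psi_j(1+D_j)$. It follows that $\langle\Psi\rangle^2\le\langle\Psi^2\rangle\le C\langle\Psi\rangle$, so $\langle\Psi\rangle\le C$, and both claims follow. ∎

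**1.2** *Proof of Theorem 1.* Take $K_0\le1/8$. Then $\beta\ge1/2$, $d\le1$ and $K/d^3\ge1/8$. Put $t_{ij}=\tanh\beta v^L(x_i-x_j)$. Since $t_{ij}\le\min(1,CK|x_i-x_j|^{-3})$, (8) gives
$$t_{ij}\le CK(|x_i-x_j|^2+h_{ij}^2)^{-3/2}\le CK\psi(x_i-x_j)(1+D_j)^3.$$
If particle $i$ is among those held fixed, Lemma 1 yields $\langle\sum_{j\text{ free}}t_{ij}\rangle\le C'K$. Apply this repeatedly to the last particle of a path. The mean total weight $\sum\prod t$ of the self-avoiding paths of length $p$ starting at particle 1 is then at most $(C'K)^p$.

At fixed positions the labels form an Ising model. Let $\chi_j$ be its correlation between particles 1 and $j$ when their mutual bond is removed. The full correlation is $(\chi_j-t_{1j})/(1-t_{1j}\chi_j)$, which differs from $-t_{1j}$ by at most $2|\chi_j|$. By (5), $|\chi_j|$ is bounded by the paths of length at least two. The first integral in (3) is therefore at most $2\sum_{p\ge2}(C'K)^p\le CK^2$.

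It remains to show that $\langle\sum_jt_{1j}\rangle$, which is at most $C'K$, is also at least $cK$. Divide $\mathbb T$ into $N/4$ rhombi of side 2. At least three quarters of the particles share a rhombus with another, and $t_{ij}\ge cK$ for such a pair. Decreasing $K_0$ completes the proof. ∎

**1.3** By Fourier transformation, the structure functions obey, uniformly in $k$ and $N$,
$$S_{11}(k)-S_{12}(k)=1-n\int(g_{11}+g_{12})\tanh(\beta v^L)\,e^{ik\cdot r}d^2r+O(K^2).$$
At $k=0$ the deviation from 1 is of exact order $\Gamma(d/a)^2$. The term linear in $d$ in the mean-field value $(1+2\Gamma d/a)^{-1}$ is thus absent.

**2. *The strong coupling limit.***

We now prove Theorem 2. Along the sequence, $d\to0$.

**2.1** Let $Y$ be the lattice $\Lambda$ placed in a single layer. By (7), smearing every particle of $Y$ with $P_t$ raises the energy by at most $4\pi ntN$. Jensen's inequality gives
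$$e^{-\beta H(Y)-4\pi n\beta tN}\le\int\prod_iP_t^L(x_i-y_i)\,e^{-\beta H}dX\le(C/t^2)^N\,Z/N!\qquad(t\le1),$$
where $Z$ is the partition function. For the last step, symmetrize the product and bound the resulting permanent by the product of its row sums.

Take $t=1/\beta$. The entropy $\beta\langle H\rangle+\ln Z$ is at most $N\ln(2|\mathbb T|)$, so
$$\langle H\rangle\le H(Y)+N(2\ln\beta+C)/\beta.$$
Let $H_d=\sum_{i<j}G_d(x_i-x_j)$. Then $H\ge H_d$ and $H(Y)\le H_d(Y)+Cd^2N$. Writing $w_d$ as a mixture of Gaussians, as in [11], we obtain
$$\frac{\langle H_d\rangle-H_d(Y)}N=\frac1{2\sqrt\pi}\int_0^\infty\frac{e^{-\alpha d^2}}{\sqrt\alpha}\big[\langle\Theta_X(\alpha)\rangle-\Theta_\Lambda(\alpha)\big]d\alpha\le o(1).$$
The integrand is nonnegative by (6), and $\langle\Theta_X\rangle$ decreases with $\alpha$. Hence $\langle\Theta_X(\alpha)\rangle\to\Theta_\Lambda(\alpha)$ for every $\alpha>0$. By the continuity theorem for Laplace transforms, the mean distribution of pair distances converges locally to that of $\Lambda$.

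**2.2** By Lemma 1, the number of particles within a fixed distance of a tagged one has bounded second moment. Suppose a vanishing fraction of the particles is exceptional in some respect. The Cauchy-Schwarz inequality then shows that a vanishing fraction lies within any fixed distance of an exceptional one.

Fix a small $\eta>0$. By 2.1, the fraction of particles with a neighbor closer than $1-\eta$ vanishes. Away from these, a particle has at most six neighbors within $1+\eta$. The mean number of such neighbors tends to six, and the second moment is bounded. So, with probability tending to one, every particle within a fixed distance of the tagged one has exactly six.

Let $\eta\to0$. In any limiting configuration all distances are at least 1, and each point has six neighbors at distance 1. These form a regular hexagon, and adjoining hexagons generate a rotated copy of $\Lambda$, which leaves no room for further points. (For uniqueness and crystallization at zero temperature, see [12].)

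**2.3** Choose uniformly one of the six frames of this lattice, and pass to a subsequence on which the law of the labels converges, to $\mu$ say. Then $\mu$ is rotation invariant. Moving the tag to a neighbor while carrying the frame along is one-to-one, apart from a vanishing fraction of tags. So $\mu$ is translation invariant.

Given all other variables, $s_1$ has weight $\exp[-s_1\sum_j\beta v^L(x_1-x_j)s_j]$. On the limiting lattice, $\beta v^L\to K/|x|^3$. By Lemma 1, the terms with $|x_1-x_j|>r$ have mean absolute sum at most $CK/r$. Thus $\mu$ has the one-site conditional probabilities of (4), and so is a Gibbs state [13]. The second moment bound gives convergence of $\rho_m$ and $\sigma_m$. ∎

Theorem 3(a) now follows from $\sum_{x\ne0}|x|^{-3}<11.04$, Dobrushin's uniqueness criterion $\sum\tanh|J|<1$ [13], and (5). Part (b) occupies items 3 and 4.

**3. *Energy of a pattern of labels.***

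**3.1** Let $e_1,e_2,e_3\in\Lambda$ be unit vectors with sum zero. Put $k_i=k\cdot e_i$, $c_i=\cos(k_i/2)$ and
$$u=1+\sum_i\cos k_i=4c_1c_2c_3,\qquad z=c_1^2c_2^2+c_2^2c_3^2+c_3^2c_1^2.$$
The function $z$ vanishes, quadratically, only at the three midpoints $M$ of the zone edges. The six *stripe states* are $\pm e^{iM\cdot x}$. Let $\hat J(k)=\sum_{x\ne0}e^{ik\cdot x}/|x|^3$.

**Lemma 2.** *There are $\lambda\ge0$ and $\kappa>0$ such that $\hat J(k)-\hat J(M)\ge\lambda u+\kappa z$ for all $k$.*

*Proof.* Let $\theta(k)=\sum_{x\in\Lambda}e^{-\alpha|x|^2+ik\cdot x}$. We first show that for each $\alpha>0$ there is $B\ge0$ with
$$E:=\theta(k)/\theta(M)\ge1+Bu/2. \tag{9}$$
Put $c=c_1$ and $y=\cos\phi$, where $\phi=(k_2-k_3)/2$. Then $u=2c(c+y)$. Sum along rows parallel to $e_1$, separate even and odd rows, and apply Jacobi's product formulas. With $a_m=\sinh^2[\alpha(m-\frac12)]$, this gives
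$$E(c,y)=\prod_{m\ge1}\Big(1+\frac{c^2}{a_m}\Big)\Big(1+\frac{y^2}{a_{3m-1}}\Big)+cy\,\Pi(c^2,y^2), \tag{10}$$
where $\Pi$ is a power series with nonnegative coefficients.

The same row sum writes $E$ as a positive combination of $\vartheta(\phi)$ and $\vartheta(\phi+\pi)$, where $\vartheta(\phi)=\sum_je^{-3\alpha j^2/4+ij\phi}$. The coefficients are one-dimensional theta functions of $k_1$. Since $\vartheta$ is a product of positive factors increasing linearly in $y$, $E$ is positive and convex in $y\in[-1,1]$.

Put $A=\sum1/a_m$, $Q=\sum1/a_{3m-1}$ and $B=A-Q$. On the line $y=-c$, one of $c_2,c_3$ vanishes. Using (10) with that index in place of 1 gives
$$E(c,-c)=\prod_m\Big(1+\frac{4c^2(1-c^2)}{a_{3m-1}}\Big). \tag{11}$$
Comparing the $c^2$ terms shows that $\Pi(0,0)=A-3Q$. Also $A\ge9Q$, because $a_{3m-1}\ge9a_m$, and $\sum_{m\ge2}1/a_m\le3Q$, because $a_m$ increases.

By symmetry we may assume $0\le c\le|c_2|\le|c_3|$. The identity $\sum c_i^2=1+2c_1c_2c_3$ gives $|c_3|\ge1/2$.

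If $u\ge0$, then $cy=2c|c_2c_3|-c^2\ge0$. Hence (10) gives
$$E\ge1+Ac^2+Qy^2+(A-3Q)cy=1+Bu/2+Q(c-y)^2.$$

If $u<0$, the same identity gives $c\le1/2$. Moreover $y=-c-\xi c$ with $\xi=2|c_2c_3|/c\ge1$, and $u/2=-\xi c^2$. If $\xi Bc^2\ge1$, (9) follows from $E>0$. Otherwise $\xi Ac^2<9/8$ and $Qc^2<1/8$.

In this last case write $E(c,0)=1+Ac^2+\Delta$, and let $\zeta=c^2\sum_{m\ge2}1/a_m\le3Qc^2<3/8$. Since $E(c,0)\le(1+c^2/a_1)e^\zeta$, we have $\Delta\le Ac^2(e^\zeta-1)\le\frac43Ac^2\zeta$. Thus $\xi\Delta\le\frac92Qc^2$. Convexity gives $E(c,y)\ge E(c,-c)+\xi[E(c,-c)-E(c,0)]$, and (11) gives $E(c,-c)\ge1+3Qc^2$. Therefore
$$E-1-Bu/2\ge3Qc^2+\xi(2Qc^2-\Delta)\ge\tfrac12Qc^2.$$
This proves (9).

For large $\alpha$ we need a strict version. With $p=e^{-\alpha}$, the first two shells give
$$\theta(k)-\theta(M)=(2p-10p^3)u+16p^3z+O(p^4z).$$
The remainder has this form because it vanishes, with its gradient, at each $M$. So for large $\alpha$ the difference is at least $(2p-10p^3)u+8p^3z$.

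Use this bound for large $\alpha$ and (9) for the rest, and integrate against $(2/\sqrt\pi)\alpha^{1/2}d\alpha$. The coefficient of $u$ is integrable, since evaluation at $k=0$ bounds it by $[\theta(0)-1]/2$. ∎

**3.2** For $\{i,j,l\}=\{1,2,3\}$, let $q^i(x)$ be the sum of the labels on the rhombus $x+\{0,e_j,e_l,e_j+e_l\}$. Call $x$ a *defect* if $q(x)=(q^1,q^2,q^3)\ne0$. Where there are no defects, one triangle determines its neighbors, and the labels agree locally with a stripe state.

Suppose $s$ differs from a stripe state $s^0$ at finitely many sites. Its excess energy, in units of $K$, is the zone average of $\frac12|\widehat{s-s^0}|^2[\hat J-\hat J(M)]$. We claim that it equals $\frac12(q,Wq)$, for a real symmetric matrix convolution kernel satisfying
$$|W(x)|\le C(1+|x|)^{-3},\qquad|W(x+e_i)-W(x)|\le C(1+|x|)^{-4}. \tag{12}$$

Indeed, $\hat q^i=p^i\,\widehat{s-s^0}$, where $p^i=(1+e^{ik_j})(1+e^{ik_l})$ and $|p|^2=16z$. We need $p^\dagger\hat Wp=\hat J-\hat J(M)$. Away from the points $M$, take the scalar $\hat W=[\hat J-\hat J(M)]/|p|^2$. Near each $M$, two of the $p^i$ are local coordinates, up to nonvanishing smooth factors. There $\hat J$ is smooth and stationary, so Taylor's formula supplies a smooth Hermitian $\hat W$.

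Join these choices by a partition of unity. Then $\hat W$ is $\hat J$ times a smooth function plus a smooth function, which gives (12). Taking the real part and averaging, we may assume that $W$ is real and covariant under rotation by $120^\circ$.

The zone average of $|\widehat{s-s^0}|^2u$ is the sum of $1+s_1s_2+s_2s_3+s_3s_1\ge0$ over the upward triangles. Also $|q|\ge2$ at a defect. Lemma 2 therefore gives
$$\tfrac12(q,Wq)\ge\tfrac\kappa8\times(\text{number of defects}). \tag{13}$$

**4. *Long range substitutional order.***

We follow the Pirogov-Sinai strategy [14]. The long range versions known to us [15] require faster decay or predominantly ferromagnetic couplings, so we give the whole argument. The $r^{-3}$ tail is harmless because a stripe state has zero mean over each $2\times2$ cell.

**4.1** Fix a large $R$, and surround each defect by a closed disc of radius $R/2$. A *contour* $\gamma$ is a connected component of the union of these discs, together with the labels on it. It contains $|\gamma|$ defects and carries the part $q_\gamma$ of $q$. At most $C^m$ contours of size $m$ have a defect at a given site.

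Along the outer boundary of $\gamma$, and along the boundary of each hole, the labels agree with a single stripe state. Extending these states gives a configuration whose only contour is $\gamma$, so (13) applies to $q_\gamma$. The *filled* contour is $\gamma$ together with its holes.

A *region* $V$ is a disc, or the union of the holes of a contour, with a stripe state assigned to each component. Its configurations are the modifications of those states whose contours lie in $V$. We allow an external field $\omega$, bounded as $q$ is, on sites whose discs do not meet $V$.

For $R\le\ell\le\infty$ let $W_\ell(x)=W(x)\chi(|x|/\ell)$, where the smooth cutoff $\chi$ is 1 on $[0,1]$ and 0 beyond 2. The partition function $Z_V$ has weights $e^{-K\mathcal H}$, with
$$\mathcal H=\tfrac12(q,W_\ell q)+(q,W_\ell\omega).$$
By (12) and (13), removing $q_\gamma$ from $q$ lowers $\mathcal H$ by at least $(\kappa/8-C/R)|\gamma|$. Fix $R$ so that this is at least $\tau|\gamma|$ with $\tau>0$, and put $\epsilon=e^{-\tau K/4}$. Constants may now depend on $R$, but not on $K$, $\ell$, $V$ or $\omega$.

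**Lemma 3.** *There is $K_1$ with the following property. Let $V$ consist of the holes of $\gamma$. For all $K\ge K_1$, $\ell$ and $\omega$, changing the states assigned to the holes changes $\ln Z_V$ by at most $|\gamma|$.*

If this holds for the contours that fit in a region, then in that region
$$\text{Prob}(\gamma_1,\dots,\gamma_p\text{ all occur})\le\prod_ie^{-\tau K|\gamma_i|/2}. \tag{14}$$
To see this, take the contour of smallest diameter. Fix everything outside it, and regard that as part of $\omega$. Remove the contour, gaining $e^{-\tau K|\gamma|}$. Give its holes the exterior state, losing at most $e^{|\gamma|}$. The other listed contours are unaffected, so the step can be repeated.

We prove Lemma 3 by induction on the diameter of $\gamma$. Contours inside its holes are smaller, so (14) may be used in $V$ and in every disc contained in $V$.

**4.2** The induction needs a decoupling estimate, which we obtain by exchanging clusters between two samples [16]. Let $\varphi(r)=(1+r)^{1/2}(1+r/\ell)$. This weight is submultiplicative, and $\sum_x\varphi(|x|)|W_\ell(x)|\le C$.

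**Lemma 4.** *Let $\mathcal B\subset V$ be the disc of radius $r$ about a site $x$, with the state of the component containing it and with no external field. Assume (14) in $V$ and in $\mathcal B$. Let $f$ be $q^i(x)$, or $q^i(x)q^j(y)$ with $|y-x|\le r/2$. Let $g$ depend only on $q$ outside $\mathcal B$, with $|g|\le1$. Then, for large $K$,*
$$|\langle fg\rangle_V-\langle f\rangle_{\mathcal B}\langle g\rangle_V|\le C\epsilon/\varphi(r).$$

*Proof.* Sample $q$ in $V$ and $q'$ in $\mathcal B$ independently. We must bound the mean of $[f(q)-f(q')]g(q)$.

A *cluster* is a connected component of the union of the filled contours of both samples. Call it free if it lies in $\mathcal B$. Outside the clusters, both samples are in the same stripe state on $\mathcal B$. The contents of a free cluster $\mathcal C$ can therefore be exchanged between them. Record the choice by $\eta_{\mathcal C}=\pm1$, and condition on everything else.

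Exchanges preserve $q+\omega+q'$, while
$$\delta=\tfrac12(q+\omega-q')=\delta_0+\sum_{\mathcal C}\eta_{\mathcal C}\delta_{\mathcal C}.$$
Here $\delta_0$ is supported on the nonfree clusters and outside $\mathcal B$. The total energy is $(\delta,W_\ell\delta)$ plus a constant. Thus the $\eta_{\mathcal C}$ form an Ising model, with an extra spin $\eta_0=1$ representing $\delta_0$. Each coupling is at most $CK\sum|W_\ell|$, summed over pairs of sites of the two members.

The factor $g$ does not depend on these spins. The difference $f(q)-f(q')$ is a linear combination, with bounded coefficients, of the spins of the clusters containing $x$ and $y$.

Apply (5) to $\langle\eta_{\mathcal C}\eta_0\rangle$, and cross each cluster, including a final nonfree one, by overlapping filled contours. The result is bounded by a sum over chains of distinct contours, drawn from the two samples, leading from $x$ or $y$ out of $\mathcal B$. Each link is either an overlap, of weight 1, or a bond, of weight $CK|W_\ell|$. The probability of the contours is bounded by (14).

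The contour diameters and bond lengths in a chain add up to at least $r/2$. We may therefore extract a factor $C/\varphi(r)$, at the cost of a factor $\varphi$ for each diameter and each bond. Summing over one contour and its outgoing link then gives at most $CK\sum_{m\ge1}C^me^{-\tau Km/2}\le\epsilon$. The sum over the length of the chain is geometric. ∎

**4.3** *Proof of Lemma 3.* Let $F(K,\ell)$ be the difference of the two values of $\ln Z_V$. Group the sites into cells, the translates of $\{0,e_1,e_2,e_1+e_2\}$ by $2\Lambda$. The contour $\gamma$ is connected and $V$ has area at most $C|\gamma|^2$. Hence at most $C|\gamma|(1+r)$ cells meet $V$ and lie within distance $r$ of its complement.

With $W'=\partial_\ell W_\ell$,
$$\partial_\ell\ln Z_V=-K\sum_{x\in V}\langle q(x)\cdot g_x\rangle_V,\qquad g_x=\big[W'*(q/2+\omega)\big](x).$$
The kernel $W'$ is supported on $\ell\le|x|\le2\ell$. By (12), $|g_x|\le C\ell^{-2}$ and $|g_{x+e_i}-g_x|\le C\ell^{-3}$. Consider a cell at distance $r$ from the complement of $V$.

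If $r\ge5\ell$, Lemma 4 replaces $\langle q(x)\cdot g_x\rangle_V$ by its value in the disc of radius $r$ about $x$, with error $C\epsilon\ell^{-2}/\varphi(r)$. That value is the same for all six stripe states, since rotations by $120^\circ$ about $x$ and reversal of the labels permute them transitively. It therefore cancels in $F$.

If $r<5\ell$, apply Lemma 4 with radius $r/5$. It replaces the expectation by $\bar q(x)\cdot\langle g_x\rangle_V$, with an error of the same form. Here $\bar q(x)=O(\epsilon)$ is the mean of $q(x)$ in the disc. Translation by $e_i$ multiplies the stripe state, and hence $\bar q$, by $e^{iM\cdot e_i}$. So $\bar q$ sums to zero over the cell, and these four terms total $O(\epsilon\ell^{-3})$. For cells with $r=0$, the bound $C\epsilon\ell^{-2}$ follows directly from (14).

Summing over dyadic ranges of $r$ gives
$$|\partial_\ell F|\le CK\epsilon|\gamma|\Big[\ell^{-2}\sum_{r=2^j}\frac r{\varphi(r)}+\ell^{-2}\Big]\le CK\epsilon|\gamma|\,\ell^{-3/2}.$$

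At $\ell=R$, treat $\partial_KF$ in the same way, with $W_R$ in place of $W'$. Cells with $r\ge5R$ cancel up to errors $C\epsilon/\varphi(r)$, and each remaining cell contributes $O(\epsilon)$. Thus $|\partial_KF(K,R)|\le C\epsilon|\gamma|$. Also $F(K,R)\to0$ as $K\to\infty$, since every nonempty configuration has positive energy.

Integrating first in $K$ and then in $\ell$ gives $|F|\le CKe^{-\tau K/4}|\gamma|$. This is at most $|\gamma|$ for $K\ge K_1$, with $K_1$ independent of $\gamma$, and the induction closes. ∎

**4.4** *Proof of Theorem 3(b).* Take $\ell=\infty$, $\omega=0$ and a large disc $V$. Let $n_D$ count the defects in contours of size at least $D$. Expanding $e^{n_D}\le\prod_{|\gamma|\ge D}(1+e^{|\gamma|})$ over the contours present and using (14), we get
$$\langle e^{n_D}\rangle_V\le\exp\Big(|V|\sum_{m\ge D}C^me^{m-\tau Km/2}\Big)\le\exp(|V|\epsilon^D).$$

Now consider any pattern in the concentric disc of radius smaller by $2R$. The interaction is summable and $\mu$ is a Gibbs state. So the $\mu$-probability of the pattern is at most $e^{o(|V|)}$ times the probability in $V$ of its continuation by the stripe state.

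Belonging to a contour of size at least $D$ is a local property. Jensen's inequality and translation invariance therefore show that, under $\mu$, a given site is a defect in such a contour with probability at most $\epsilon^D$. Hence all contours are finite, and a given site lies in a filled contour with probability at most $\sum_DCD^2\epsilon^D\le C\epsilon$.

Suppose neither $0$ nor $x$ lies in a filled contour. They can then be joined by a path that goes around the finitely many contours meeting the segment between them. Both are thus in the same stripe state, and $s(0)s(x)=e^{iM\cdot x}$. By rotation invariance the three values of $M$ are equally likely, so
$$\langle s(0)s(x)\rangle_\mu=\tfrac13\sum_Me^{iM\cdot x}+O(\epsilon)$$
uniformly in $x$. The main term is $1$ on $2\Lambda$ and $-1/3$ elsewhere. Finally, $x\in2\Lambda$ exactly when $|x|^2$ is even. ∎

Table I compares these results with earlier work. The HNC boundary was located by the first-shell values $\rho_1=2$ and $\sigma_1=4$, which Theorem 3(b) reproduces. However, every pattern in which no elementary triangle lies wholly in one layer has these same values. The first shell thus cannot establish long range order, whereas the even-odd rule for distant shells does.

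Smerald and Mila [7] place the transition of (4) at $1/K=0.1845\pm0.0010$ by Monte Carlo simulation. Through Theorem 2 this gives the last row of the table. That coefficient is numerical, and it applies only when $d/a$ is small.

**Table I.** The substitutional order-disorder boundary.

| Statement | $d/a$ | Basis |
|---|---|---|
| Onset of order at $\Gamma=80$ | $\sim0.5$ | HNC [1] |
| Disorder, all $\Gamma\ge1$ | $\le c\,\Gamma^{-1/2}$ | Theorem 1 |
| Disorder, $\Gamma\to\infty$ | $\le0.93\,\Gamma^{-1/2}$ | Theorems 2, 3(a) |
| Order, $\Gamma\to\infty$ | $C\,\Gamma^{-1/2}$, any large $C$ | Theorems 2, 3(b) |
| Threshold, $\Gamma\to\infty$ | $\simeq7.3\,\Gamma^{-1/2}$ | Theorem 2 with [7]; not proved |

In summary, substitutional order at small separation is governed by $\Gamma(d/a)^2$. When this parameter is small, the bilayer is disordered at every $\Gamma\ge1$. When it is large, the strong coupling limit has long range stripe order. The transition proposed by VKB therefore exists in that limit, and its position moves to zero as $\Gamma^{-1/2}$. We have not evaluated $K_0$ or $K_1$, nor shown that the threshold is unique. Long range order at finite $\Gamma$, and the structural changes at larger $d/a$, are not addressed here.
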